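# There Is No Largest Cartesian Closed Category of Locally Compact Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pointed continuous domains have exactly two maximal cartesian closed full subcategories. We show that pointed countably based locally compact sober spaces have $2^{\mathfrak c}$ of them, as many as cardinality allows. The same holds for stably compact spaces and for locally compact sober dcpos. Our categories all contain the pointed countably based RB-domains, and no two of them lie in a common cartesian closed category of locally compact sober spaces. We also identify the countably based stably compact spaces that can serve as exponents, and deduce that compact metrisable semilattices, continuous or not, form a cartesian closed category. The main construction produces FS-domains that tolerate a failure of continuity in the exponent at prescribed scales, and at no others. It uses sparse Ramsey extensions of finite posets and a 2-adic cohomological obstruction.

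## Introduction

To interpret higher types in topology we need a class of spaces that is closed under function spaces. A locally compact sober space can be used as an exponent, but the result need not be locally compact. Taylor [Tay06, §12] raised the problem of identifying the largest cartesian closed category of locally compact objects.

The evidence has favoured a short answer:

(a) the maximal cartesian closed categories of pointed continuous domains are the FS-domains and the L-domains, and in the countably based case the FS-domains form the largest one [Jun90];

(b) quasicontinuous domains give no further examples [JJK+15]; and

(c) a cartesian closed category of pointed locally compact sober dcpos consists either of stably compact dcpos or of L-dcpos [JJL17].

We show that the classification cannot be completed by any finite, or even continuum-sized, list.

By a ***closed category*** we mean a full subcategory of locally compact sober spaces that is closed under finite topological products and has exponentials. These are not required to carry the compact–open topology, although in our examples they do. *FS- and RB-domains are henceforth pointed and countably based*, and $\mathbb N=\{1,2,\dots\}$.

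For all $A,B\subset\mathbb N$ we construct a compact semilattice $X_A$ and an FS-domain $Y_B$ such that

(d) any families $(X_A)$ and $(Y_B)$ for which every $A\cap B$ is finite lie, with all RB-domains, in one closed category of pointed countably based stably compact dcpos; but

(e) if $A\cap B$ is infinite then no closed category contains both $X_A$ and $Y_B$.

Section 1 constructs function spaces. Sections 2 and 3 reduce (d) to the existence of certain monotone operations, called selectors. Sections 4 and 5 build FS-domains with selectors of prescribed sizes, and Section 6 proves the obstruction behind (e). The main results are Theorem 7.2 and Corollary 7.3. We argue classically, and use [AJ94, GHK+03] for standard domain theory.

## 1. Gauges and function spaces

**Definition 1.1.** A ***gauge*** on a nonempty set $X$ is a function $q:X\times X\to[0,1]$ that satisfies the triangle inequality and for which $\bar q(x,y)=\max(q(x,y),q(y,x))$ is a compact metric. We put $x\le y$ if $q(x,y)=0$.

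The topology of $X$ is generated by the balls $\{y\mid q(x,y)<\epsilon\}$. Its open sets are the $\bar q$-open upper sets, and $y_n\to x$ means $q(x,y_n)\to0$. Finite products carry the maximum of the gauges.

Since $(X,\bar q,\le)$ is a compact ordered metric space, $X$ is countably based and stably compact, with specialisation order $\le$ [GHK+03, §VI-6]. Conversely, every nonempty such space has a gauge: embed its ordered patch space in $[0,1]^{\mathbb N}$ and use $\max_j2^{-j}(x_j-y_j)^+$.

**Definition 1.2.** A gauged space is ***linked*** if for all $x$ and $\epsilon>0$ there is $\gamma>0$ such that any $y,y'$ with $q(x,y),q(x,y')\le\gamma$ have a lower bound $z$ with $q(x,z)\le\epsilon$.

This is a topological property, preserved by finite products. By $\bar q$-compactness, $\gamma$ may be chosen independently of $x$. By iteration, we may replace two points by any fixed number.

**Lemma 1.3.** *A linked space carries the Scott topology.*

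*Proof.* Open sets are Scott open by sobriety. Conversely, let $U\ni x$ be Scott open and suppose that $x_n\to x$ with $x_n\notin U$. Choose $\epsilon_n\downarrow0$ so that $\epsilon_{n+1}$ serves as $\gamma$ for $\epsilon_n$. Pass to a subsequence with $q(x,x_n)\le\epsilon_{n+1}$.

For each $N$, downward recursion from $y^N_N=x_N$ gives $y^N_n\le x_n,y^N_{n+1}$ with $q(x,y^N_n)\le\epsilon_n$. A diagonal $\bar q$-limit is an increasing sequence $y_n\le x_n$ whose join is above $x$. So some $y_n$ is in $U$, and then so is $x_n$. ∎

**Notation 1.4.** For monotone maps $f,g:X\to Y$ between gauged spaces, put
$$q(f,g)=\sup_x\inf_{x'}\max\big(q(x,x'),\,q(fx',gx)\big).$$
This satisfies the triangle inequality and vanishes if $f\le g$. Conversely, if $f$ is continuous and $q(f,g)=0$ then $f\le g$. We write $Y^X$ for the continuous maps with the compact–open topology.

**Theorem 1.5.** *Let $X$ be linked and $Y$ gauged. Any sequence of monotone maps $X\to Y$ has a subsequence $(f_n)$ with $\bar q(f,f_n)\to0$ for some continuous $f$. Moreover, $q$ is a gauge for $Y^X$, which is therefore stably compact.*

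*Proof.* Pass to a subsequence whose graphs have closures converging to some $G\subset X\times Y$ in the Hausdorff metric of $\bar q$. The set
$$G(x)=\{y'\mid (x',y')\in G\text{ for some }x'\ge x\}$$
is nonempty and $\bar q$-compact.

It is also filtered. Approximate $(x',y'),(x'',y'')\in G$, where $x',x''\ge x$, by points of the graphs over $x'_n$ and $x''_n$. Both sequences converge to $x$, so they eventually have lower bounds $z_n\to x$. A $\bar q$-cluster point $(z,y)$ of $(z_n,f_nz_n)$ lies in $G$, with $z\ge x$ and $y\le y',y''$.

Hence $G(x)$ has a least element $fx$. For closed $C\subset Y$, the set $f^{-1}C$ is the lower closure of the projection of $G\cap(X\times C)$, so $f$ is continuous.

For large $n$, every $(x,f_nx)$ is near some $(x',y')\in G$, and $fx'\le y'$. Thus $q(f,f_n)\to0$. Also, every $x$ has some $x'\ge x$ with $(x',fx)\in G$, and this point is near the graph of $f_n$. Thus $q(f_n,f)\to0$.

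So $q$ is a gauge on the continuous maps. If $q(f,g_n)\to0$ and $x_n\to x$ then $g_nx_n\to fx$. Evaluation is therefore continuous, so the gauge topology refines the compact–open one.

Conversely, cover $X$ by finitely many $\bar q$-closed sets $K_j$ of diameter at most $\epsilon$. Let $V_j$ be the union of the $\epsilon$-balls about the points of $fK_j$. If $gK_j\subset V_j$ for all $j$, then $q(f,g)\le\epsilon$. ∎

Applied to a constant sequence, the theorem gives for each monotone $h$ a continuous $h^\circ$ with $\bar q(h,h^\circ)=0$. By Notation 1.4, this is the greatest continuous map below $h$.

By a ***compact semilattice*** we mean a gauged space with $\bar q$-continuous binary meets.

**Corollary 1.6.** *Compact semilattices and Scott-continuous maps form a closed category.*

*Proof.* By compactness and monotonicity, $q(x\wedge y,x'\wedge y')$ is uniformly small when $q(x,x')$ and $q(y,y')$ are. So a compact semilattice $Y$ is linked, and Lemma 1.3 applies. Products are clear.

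Let $X$ be any linked space. Binary meets in $Y^X$ are pointwise. Suppose that $q(f,f')$ and $q(g,g')$ are small, as witnessed at $x$ by $x_1$ and $x_2$. A lower bound $z$ of these with $q(x,z)$ small has $(f\wedge g)z\le fx_1\wedge gx_2$. Hence $q(f\wedge g,f'\wedge g')$ is small, and $Y^X$ is a compact semilattice. ∎

Compact semilattices need not be continuous dcpos [Law70], so we have already left the setting of Jung's classification.

**Remark 1.7.** The hypothesis on $X$ in Theorem 1.5 is necessary. Suppose that $y_n,y'_n\to x$ have no lower bound in an open $V\ni x$, and let $Y=\{\bot<a,b<c,d<\top\}$. Let $f_n$ be $\bot$ off $V$, $c$ on $V\cap{\downarrow}y_n$, $d$ on $V\cap{\downarrow}y'_n$, and $\top$ elsewhere. If $Y^X$ were stably compact, $(f_n)$ would have a cluster point $f$ above both step functions with values $a$ and $b$ on $V$. Continuity of evaluation would give $a,b\le fx\le c,d$, which is impossible.

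Linkedness is a binary form of Erné's web condition [Ern09]. The closest earlier work is that of Luan and Li [LL26]. They show that stably compact web spaces are exactly the sober exponents that preserve RB-domains, and give a non-continuous example. For general FS codomains the answer will depend on quantitative features of both spaces.

## 2. Erosions and selectors

Recall that an FS-domain has a directed family of Scott-continuous maps $e$ with join the identity, each of which is *finitely separated*: there is a finite set containing, for each $y$, some $z$ with $ey\le z\le y$. In an RB-domain the maps may be taken to have finite images. FS-domains are stably compact, so they have gauges.

**Definition 2.1.** An ***$\epsilon$-erosion*** of a gauged space is a monotone endomap $\Delta$ with $q(y,\Delta y)\le\epsilon$ for all $y$, for which there is a *tolerance* $\gamma>0$ such that $q(y,y')<\gamma$ implies $\Delta y\le y'$.

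**Lemma 2.2.** *A pointed gauged space is an FS-domain with its Scott topology iff it has $\epsilon$-erosions for all $\epsilon>0$. Such spaces are linked, and closed under finite products and function spaces.*

*Proof.* Take $\epsilon_n$-erosions $\Delta_n$ with $\epsilon_n\to0$ and tolerances $\gamma_n>\epsilon_{n+1}$. Then $\Delta_ny$ increases to $y$, and ${\uparrow}\Delta_ny$ is a neighbourhood of $y$. So the space is linked and is a continuous dcpo with the Scott topology.

The maps $e_ny=\bigvee\{\Delta_nx\mid x\ll y\}$ are Scott continuous and increase to the identity, as do their squares. If $\bar q(x,y)<\gamma_n$ then $e_n^2y\le\Delta_nx\le y$. Finitely many $x$ suffice, so $e_n^2$ is finitely separated.

Conversely, in an FS-domain the upper semicontinuous functions $q(y,ey)$ decrease to $0$, uniformly by Dini's theorem. If $ey\le z\le y$ then $e^2y\le ez\ll z$ and $q(z,y')\le q(y,y')$. As only finitely many $z$ occur, $e^2$ has a tolerance.

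Products are clear. For function spaces, $f\mapsto(\Delta'f\Delta)^\circ$ is an $\epsilon$-erosion if $\Delta$ and $\Delta'$ are. ∎

The last formula evaluates $f$ at one point below a whole neighbourhood. If the exponent is not continuous, no such point need be nearby, and we must combine many values of $f$.

**Definition 2.3.** Let $\mathcal S(N,n)$ be the set of subsets of $\{1,\dots,n\}$ with at most $N$ elements, ordered by *reverse* inclusion. In a product $\mathcal T$ of such posets, a ***test*** is a tuple of singletons.

A ***selector*** for $Y$ on $\mathcal T$ with error $\eta$ assigns to each monotone $f:\mathcal T\to Y$ a point $\mathsf mf$, monotonically in $f$, so that

(a) $q(\mathsf mf,f\iota)\le\eta$ for every test $\iota$; and

(b) $\inf_Tq(fT,\mathsf mf)\le\eta$.

By restricting $f$, a selector on $\mathcal S(N,n)$ gives one for any larger $N$. Selectors on two posets give one on their product, namely $\mathsf m_1(T\mapsto\mathsf m_2f(T,-))$, and the errors add.

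**Lemma 2.4.** *Let $Z$ be a poset with $z$ elements, and put $N(Z)=(3z)^z$. For any $n$, each monotone $g:\mathcal S(N(Z),n)\to Z$ can be assigned a set $T_g$ such that, with $\mu g=g(T_g)$,*

*(a) $\mu g\le g\{i\}$ for all $i$; and*

*(b) if $g\le g',g''$, then $V=T_g\cup T_{g'}\cup T_{g''}$ lies in $\mathcal S(N(Z),n)$ and $gV=\mu g$.*

*In particular $\mu$ is monotone, so it is a selector with error $0$.*

*Proof.* The sets $U_k={\uparrow}\{gT\mid |T|\le(3z)^k\}$ increase with $k\ge0$. Let $k=k(g)<z$ be least with $|U_{k+1}|\le k+1$. Minimality, or nonemptiness if $k=0$, gives $|U_k|\ge k+1$. So $U_k=U_{k+1}$.

For each $u\in U_k$ choose $T$ with $|T|\le(3z)^k$ and $gT\le u$, and let $T_g$ be their union. If $V\supset T_g$ and $|V|\le(3z)^{k+1}$, then $gV$ belongs to $U_k$ and is a lower bound for it. So $gV$ is its least element. This gives (a), and also (b), because increasing $g$ shrinks each $U_k$ and cannot increase $k(g)$. Finally, $\mu g=gV\le g'(T_{g'})=\mu g'$. ∎

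## 3. Sparse semilattices

**Notation 3.1.** Write $\exp_j$ for the $j$th iterate of $x\mapsto2^x$. A ***scale*** consists of integers such that, for $k\in\mathbb N$,
$$M_k\ge2k\cdot2^{m_1+\dots+m_{k-1}},\qquad N_k=M_k^k,\qquad n_k\ge N_k,\qquad m_k=\exp_k(n_k).$$
Fix one for now; we shall choose it in Section 7. Put $\mathcal S_k=\mathcal S(M_k,m_k)$.

A sequence $(a_k)$ of positive integers is ***moderate*** if, for some $j$, eventually $a_k\le\exp_j(n_k)$. Moderate sequences are closed under products and exponentiation, and are eventually below $m_k$.

A gauged space is ***$A$-regular*** if for each $\eta>0$ there is $k_0$ such that it has a selector with error $\eta$ on $\prod\{\mathcal S_k\mid k\in A,\ k\ge k_0\}$.

**Lemma 3.2.** *If $Y$ has selectors on $\mathcal S_k$ with error $2^{-k}$ for almost all $k\in A$, then it is $A$-regular. Every RB-domain is $A$-regular for every $A$.*

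*Proof.* Choose $k_0$ beyond the exceptions, with $\sum_{k\ge k_0}2^{-k}\le\eta/2$. The conditions on a selector are $\bar q$-closed and each involves at most two arguments. By Tychonov's theorem, it suffices to define $\mathsf m$ on a finite set $F$ of arguments.

Cover $Y$ by $c$ sets of $\bar q$-diameter at most $\eta/2$. Take $K\ge c|F|$ and split the product as $\mathcal T'\times\mathcal T''$ according as $k<K$ or $k\ge K$. For each $f\in F$, each $T\in\mathcal T'$ and each member of the cover containing some $f(T,\iota)$ with $\iota$ a test, choose one such $\iota$. We have chosen at most $K|\mathcal T'|\le M_K$ tests, so their coordinatewise union $T^*$ lies in $\mathcal T''$. Moreover,
$$q\big(f(T,T^*),f(T,\iota)\big)\le\eta/2$$
for all $f\in F$, all $T$ and all tests $\iota$. Now apply the composite selector on $\mathcal T'$ to $f(-,T^*)$.

For an RB-domain, take a monotone $e\le\mathrm{id}$ with finite image and $q(y,ey)\le\eta/2$. Its image is $A$-regular by Lemma 2.4 and the first part. Apply a selector with error $\eta/2$ to $e\circ f$. ∎

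The next construction is a version of Lawson's [Law70].

**Definition 3.3.** For $S\subset\{1,\dots,n_k\}$ let
$$\sigma_k(S)=\min\Big(1,\ \frac{\log(1+|S|)}{\log(1+N_k)}\Big).$$
Then
$$\sigma_k(S^1\cup\dots\cup S^a)\le\max_j\sigma_k(S^j)+1/k\qquad\text{if }a\le M_k.\tag{1}$$
A point $x$ of $X_A$ consists of $\tau x\in[0,1]$ and sets $S_kx\subset\{1,\dots,n_k\}$, for $k\in A$, with $\sigma_k(S_kx)\le\tau x$. The gauge is
$$q(x,x')=\max\big((\tau x'-\tau x)^+,\ \sup\{2^{-k}\mid S_kx'\not\subset S_kx\}\big).$$

This is a complete lattice. The meet of a family has as $S_k$ the union of their $S_k$, and as $\tau$ the least number above all their $\tau$ and all the resulting $\sigma_k(S_k)$. By (1), ignoring the terms with $k>K$ changes $\tau(x\wedge x')$ by at most $1/K$. So $X_A$ is a compact semilattice.

The sets $\{\tau\le1/n\}$ form a base of compact neighbourhoods of $\top$. Write $x^{k,i}$ for the point with $S_k=\{i\}$, all other sets empty, and $\tau=\sigma_k\{i\}\le1/k$. Since $\bigwedge_ix^{k,i}$ has $\tau=1$, the lattice is not continuous when $A$ is infinite.

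We must show that this failure stays confined to the same scales at all higher types.

**Definition 3.4.** An *$(\epsilon,a)$-partition* of $Z$ is a finite partition in which any $a$ points of a cell have a lower bound $z'$ with $q(z,z')\le\epsilon$ for every $z$ in that cell. A linked space is ***tame*** if, for each $\epsilon>0$ and moderate $(a_k)$, it has $(\epsilon,a_k)$-partitions for large $k$ whose numbers of cells are moderate.

**Lemma 3.5.** *FS-domains and finite products of tame spaces are tame. If $Z$ is tame then so is $X_A^Z$.*

*Proof.* For an FS-domain, use cells smaller than the tolerance of an erosion; this works for all $a$ at once. For products, take product partitions.

The space $X_A^Z$ is linked by the proof of Corollary 1.6. Take $k\ge1/\epsilon$ so large that $a=a_k\le m_k$. Write $x\sim x'$ in $X_A$ if $\lfloor\tau/\epsilon\rfloor$ and the $S_l$ with $l\le k$ agree. There are moderately many classes. By (1) for $l>k$,
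$$x_j\sim x'_j\ \ (j\le a)\quad\Longrightarrow\quad q\big(\textstyle\bigwedge x_j,\bigwedge x'_j\big)\le2\epsilon.$$

Take an $(\epsilon,a)$-partition of $Z$, and classify $f\in X_A^Z$ by the set of all pairs (cell of $z$, class of $fz$). Again there are moderately many classes.

Let $f,f_1,\dots,f_a$ lie in one class and let $z\in Z$. Choose $z_j$ in the cell of $z$ with $fz_j\sim f_jz$, and a lower bound $z'$ of them with $q(z,z')\le\epsilon$. Since $fz'\le\bigwedge fz_j$, we obtain $q(f,\bigwedge f_j)\le2\epsilon$. ∎

Call a finite product of spaces $X_{A'}^Z$, with $A'\subset A$ and $Z$ tame, an ***$A$-lattice***. It is a complete lattice: the meet of a family of maps is $h^\circ$, where $h$ is their pointwise meet.

**Lemma 3.6.** *Let $W$ be an $A$-lattice, $\epsilon>0$ and $k_0\in\mathbb N$. There are $\gamma>0$ and functions $\chi_k:W\to\{1,\dots,m_k\}$, for $k\in A$ with $k\ge k_0$, having the following property. If $E\subset\{w'\mid q(w,w')<\gamma\}$ and $|\chi_kE|\le M_k$ for all these $k$, then $q(w,\bigwedge E)\le\epsilon$.*

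*Proof.* First let $W=X_A^Z$. Choose $\beta\le\epsilon/3$ so that $2\beta$ serves for $\epsilon$ in Definition 1.2 for $Z$. Using $(\beta,n_k)$-partitions of $Z$, let
$$\chi_kf=\{(\text{cell of }z,\ i)\mid z\in Z,\ i\in S_k(fz)\}.$$
This has moderately many values. So we may choose $k_1\ge k_0,1/\beta$ from which on there are at most $m_k$. Make $\chi_k$ constant for $k<k_1$.

Choose $\gamma\le\beta,2^{-k_1}$ so that any $\sum_{k<k_1}n_k$ points in the $\gamma$-ball about any $z$ have a lower bound $z_1$ with $q(z,z_1)\le\beta$.

Let $w=f$ and $E$ be as stated, with pointwise meet $h$. Fix $z$ and put
$$\theta=\sup\{\tau(fz'')\mid q(z,z'')\le2\beta\}.$$
Then $\tau(f'z')\le\theta+\beta$ whenever $f'\in E$ and $q(z,z')\le\beta$.

For $k<k_1$, each member of $S_k(hz)$ lies in some $S_k(fz'')$ with $q(z,z'')<\gamma$. So one point $z_1$ with $q(z,z_1)\le\beta$ has $S_k(hz)\subset S_k(fz_1)$ for all $k<k_1$. In particular $\sigma_k(S_k(hz))\le\theta$ for these $k$.

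For $k\ge k_1$, divide $E$ into at most $M_k$ classes by $\chi_k$, and consider the class of $f'$. Any $i\in S_k(f''z)$, with $f''$ in this class, lies in $S_k(f'z_i)$ for some $z_i$ in the cell of $z$. There are at most $n_k$ such $i$, so they all lie in a single $S_k(f'z')$ with $q(z,z')\le\beta$. By (1), $\sigma_k(S_k(hz))\le\theta+2\beta$.

Hence $\tau(hz)\le\theta+2\beta$. Choose $z_2$ with $q(z,z_2)\le2\beta$ and $\tau(fz_2)\ge\theta-\beta$, and then $z^*\le z_1,z_2$ with $q(z,z^*)\le\epsilon$. We have $q(fz^*,hz)\le3\beta$, so $q(f,h^\circ)\le\epsilon$.

For a product, use the tuple of the functions $\chi_k$ of the factors. It still has moderately many values, so a common $k_1$ and $\gamma$ will do. ∎

**Theorem 3.7.** *If $Y$ is an $A$-regular FS-domain and $W$ an $A$-lattice, then $Y^W$ is an FS-domain.*

*Proof.* Take an $\epsilon$-erosion $\Delta$ of $Y$, and $0<\eta\le\epsilon$ with $2\eta$ less than its tolerance. Take $k_0$ and a selector $\mathsf m$ with error $\eta$, and then $\gamma\le\eta$ and $\chi_k$ from Lemma 3.6. Define
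$$L(w,T)=\bigwedge\{w'\mid q(w,w')<\gamma\text{ and }\chi_kw'\in T_k\text{ for all }k\},$$
$$\Phi f(w)=\mathsf m\big(T\mapsto fL(w,T)\big).$$
Both are monotone in all arguments, and $q(w,L(w,T))\le\epsilon$. So Definition 2.3(b) gives $q(f,\Delta\Phi f)\le2\epsilon$.

Suppose that $q(f,g)<\gamma$. Given $w$, choose $w'$ with $q(w,w'),q(fw',gw)<\gamma$. The test $\iota=(\{\chi_kw'\})_k$ has $L(w,\iota)\le w'$. By Definition 2.3(a), $q(\Phi f(w),gw)\le2\eta$, whence $\Delta\Phi f\le g$.

Thus $f\mapsto(\Delta\Phi f)^\circ$ is a $2\epsilon$-erosion of $Y^W$. ∎

## 4. A tower of finite posets

We now need FS-domains that have some selectors but not others. The obstruction comes from a tower of finite posets.

A ***cocycle*** on a poset assigns to each pair $p\le p'$ an element $\omega(p,p')$ of an abelian group, additively along chains. It is thus a 1-cocycle on the order complex, and has a value on each loop.

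We use the sparse incomparability lemma [FV98, Theorem 5], which extends work of Erdős, Nešetřil and Rödl. For any finite relational structure $H$ and integers $c,g$, there is a finite structure $H'$ such that

(a) $H'$ maps homomorphically to $H$;

(b) the incidence graph of $H'$ has no cycle of length at most $g$; and

(c) any structure with at most $c$ elements that receives a homomorphism from $H'$ also receives one from $H$.

**Lemma 4.1.** *Let $\pi:F\to P$ be a monotone map of finite posets with $|F|\ge2$, let $\omega$ be a cocycle on $F$, and let $b\in\mathbb N$. There are a finite poset $F^*$ over $P$, a cocycle $\omega^*$ on it, and a family of monotone maps $e:F\to F^*$ over $P$, called copies, such that*

*(a) $\omega^*$ pulls back to $\omega$ along each copy;*

*(b) the copies generate the order of $F^*$; and*

*(c) for any colouring of $F^*$ with $b$ colours, some copy is monochromatic on each fibre of $\pi$.*

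*Proof.* List $F$ as $u_1,\dots,u_m$ in a linear extension of its order. Put $c=b^{|P|}$ and $L=cm$. Let $H$ be $\{1,\dots,L\}$ with the relation of strictly increasing $m$-tuples. Every $c$-colouring of $H$ has a monochromatic tuple. The same is therefore true of the structure $H'$ obtained with $g=4L$: apply (c) above to the relation of non-constant tuples on $c$ elements.

For each tuple $(v_1,\dots,v_m)$ of $H'$ and each $u_i<u_j$, draw an arrow $v_i\to v_j$ labelled $\omega(u_i,u_j)$. Directed paths have length less than $L$. Consecutive arrows from the same tuple may be merged without changing the sum of the labels. A fully merged path is a non-backtracking walk of length less than $2L$ in the incidence graph, so it is determined by its endpoints. Summing labels therefore defines a cocycle for the reachability order on $H'$.

Let $F^*$ be the set $P\times H'$, with a copy $u_i\mapsto(\pi u_i,v_i)$ for each tuple and the order that these generate. Pull the cocycle back from $H'$. A $b$-colouring of $F^*$ is a $c$-colouring of $H'$, and a monochromatic tuple gives (c). ∎

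**Example 4.2.** Let $O=\mathbb Z/4$ and $O'=\mathbb Z/8$, with each even element below its two neighbours. These are circles. Reduction modulo 4 is a monotone map $d_2:O'\to O$ of degree two. The map $d_1$ that fixes $0,1,2,3$ and sends the rest to $0$ has degree one.

Let $R=O'\sqcup O\sqcup\{\alpha\}$, where additionally each $x\in O'$ lies below $\alpha$ and below every $y\ge d_2x$ in $O$. This is a model of the projective plane, built as a non-Hausdorff mapping cylinder [BM08].

Form $K$ from $R$ by replacing $\alpha$ with another copy $R_1$ of $R$. Write $O_1$ for its circle corresponding to $O$, and put $x\in O'$ below every $y\ge d_1x$ in $O_1$. Collapsing $R_1$ to $\alpha$ gives a monotone map $\lambda:K\to R$.

The subposets $O'\cup O$ and $O'\cup R_1$ deformation retract to $O$ and $R_1$, and $O'\cup\{\alpha\}$ is a cone. By Mayer–Vietoris,
$$H_1R=\mathbb Z/2,\qquad H_1K=\mathbb Z/4.$$
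Both groups are generated by $O$, and $O_1=2O$ in $H_1K$.

Call a $\mathbb Z/2^t$-valued cocycle $\theta$ on $R$ ***essential*** if $\theta(O)=2^{t-1}$.

**Lemma 4.3.** *Let $\theta$ be essential.*

*(a) No $\mathbb Z/2^{t+1}$-valued cocycle on $R$ reduces to $\theta$.*

*(b) Some $\mathbb Z/2^{t+1}$-valued cocycle on $K$ reduces to $\lambda^*\theta$.*

*(c) Every cocycle as in (b) is essential on $R_1$.*

*Proof.* Twice any lift of $2^{t-1}$ is $2^t\ne0$ in $\mathbb Z/2^{t+1}$. This gives (a) and (c). For (b), the element $2^{t-1}$ has order 4 in $\mathbb Z/2^{t+1}$, so it is the value on $O$ of a cocycle on $K$. Its reduction differs from $\lambda^*\theta$ by a coboundary, which we lift and subtract. ∎

**Definition 4.4.** Given numbers $b_t$, we define finite posets $P_0\leftarrow P_1\leftarrow\cdots$, with a $\mathbb Z/2^t$-valued cocycle $\omega_t$ on $P_t$.

Let $P_0$ be a point, and let $F_1=R$ with an essential cocycle. Obtain $P_t$ from $F_t\to P_{t-1}$ by Lemma 4.1, using $b_t$ colours. Let $F_{t+1}\to P_t$ be the disjoint union of

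(a) the inclusions ${\downarrow}p\to P_t$, for all $p\in P_t$; and

(b) the maps $j\lambda:K\to P_t$, for all monotone $j:R\to P_t$ with $j^*\omega_t$ essential.

Equip $F_{t+1}$ with a lift of the pullback of $\omega_t$ to $\mathbb Z/2^{t+1}$. This exists on ${\downarrow}p$, where $\omega_t$ is a coboundary, and on $K$ by Lemma 4.3(b). By Lemma 4.1(a,b), $\omega_{t+1}$ reduces to the pullback of $\omega_t$.

**Remark 4.5.** For $p\in P_J$, the inverse limit $P_\infty$ has a monotone section over ${\downarrow}p$. Indeed, any copy of $F_{J+1}$ lifts ${\downarrow}p$ into a principal lower set of $P_{J+1}$, and we may repeat this.

## 5. FS-domains with prescribed selectors

Fix positive integers $\nu_1,\nu_2,\dots$. We enlarge the tower by adjoining formal values of selectors, the $s$th having $\nu_s$ tests, and then take formal balls. The use of balls to obtain FS-domains goes back to Lawson's example in [Jun90]. Our task is to retain enough of the cocycles.

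**Notation 5.1.** We shall construct finite posets $C_t\supset P_t$, with $C_0=P_0$, having

(a) monotone maps $\pi:C_t\to C_{t-1}$, where $c_s$ denotes the image of $c$ in $C_s$;

(b) a *cost* $\kappa c\in4^{-t}\mathbb Z\cap[0,1)$, with $\kappa\pi c\le\kappa c$;

(c) a *colour* for each $c$, which determines the colour of $\pi c$; and

(d) an element $\omega_t(c,c')\in\mathbb Z/2^t$ for each ***flat*** pair, meaning that $c\le c'$ and $\pi c,\pi c'$ have the same colour.

We require $\omega_t$ to be additive along chains of flat pairs and, for $t\ge2$, to reduce to $\omega_{t-1}(\pi c,\pi c')$.

Put $d(c,c')=0$ if $c\le c'$. Otherwise put $d(c,c')=4^{-s}$, where $s$ is greatest with $c_s\le c'_s$. Let $Y_t$ consist of $\bot$, $\top$ and the ***balls***
$$(c,r)\quad\text{with}\quad c\in C_t,\quad r\in4^{-t}\mathbb Z,\quad\kappa c\le r<1,$$
where $(c,r)\le(c',r')$ if $d(c,c')\le r-r'$.

For $s\le t$, let $\rho_s:Y_t\to Y_s$ fix $\bot$ and $\top$, project the centre of a ball, and round its radius down to a multiple of $4^{-s}$. This is monotone, because $d(c_s,c'_s)\le d(c,c')$ and the left side is such a multiple.

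The colour of a ball consists of its radius and the colour of its centre; $\bot$ and $\top$ have their own colours. A pair of balls $(c,r)\le(c',r')$ is flat if their images in $Y_{t-1}$ have the same colour. Then $r-r'<4^{1-t}$, so $c\le c'$ is flat, and we give the balls the same value of $\omega_t$.

Finally, put $\mathcal R_s=\mathcal S(N(Y_s),\nu_s)$. For monotone $g:\mathcal R_s\to Y_s$, fix $T_g$ and $\mu g$ as in Lemma 2.4.

**Definition 5.2.** The poset $C_t$ is the disjoint union of $P_t$ and posets $C_{t,s,r}$, for $1\le s<t$ and $r\in4^{-s}\mathbb Z$ with $0\le r<1-4^{-s}$.

The elements of $P_t$ have cost $0$ and colour $*$, with $\pi$ and $\omega_t$ as in Section 4.

The elements of $C_{t,s,r}$ have cost $r+4^{-s}$. They are the pairs $(g,\phi)$ in which

(a) $g:\mathcal R_s\to Y_s$ is monotone and $\mu g$ is a ball of radius $r$; and

(b) $\phi:D_g\to Y_t$ is monotone with $\rho_s\phi=g$ on $D_g=\{T\mid gT\text{ is a ball of radius }r\}$.

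The centres of the values of $\phi$ cost less than $r+4^{-s}$, so this is a recursion on cost. The rest of the structure is defined by the same recursion:

(c) $(g,\phi)\le(g',\phi')$ if $g\le g'$ and $\phi\le\phi'$ on $D_g\cap D_{g'}$;

(d) $\pi(g,\phi)$ is the centre of $\mu g$ if $t=s+1$, and $(g,\rho_{t-1}\phi)$ otherwise;

(e) the colour of $(g,\phi)$ consists of $s$, $g$ and the colour of $\phi T_g$; and

(f) for a flat pair, with $U=T_g\cup T_{g'}$,
$$\omega_t\big((g,\phi),(g',\phi')\big)=\omega_t(\phi U,\phi'T_{g'})-\omega_t(\phi U,\phi T_g).$$

We must still choose $b_t$. Unfolding (e), the colour of a ball is a string of at most $4^t$ radii and at most $4^t$ pairs $(s,g)$ with $s<t$, ending in $*$. So the number of colours of $Y_t$ has a bound $h_t$ that depends only on $t$ and the $Y_s,\mathcal R_s$ for $s<t$. It is known *before* $P_t$ is chosen, and we take
$$b_t=h_t\,|Y_{t-1}|.$$

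**Lemma 5.3.** *This defines a structure as in Notation 5.1.*

*Proof.* If $g\le g'\le g''$ then $D_g\cap D_{g''}\subset D_{g'}$, so (c) is a partial order. The map $\pi$ is monotone since $\mu$ and $\rho_{t-1}$ are, and comparable balls of equal radius have comparable centres. It does not increase cost. The colour of $\pi(g,\phi)$ is determined by $g$ if $t=s+1$, and otherwise by (e) and induction on cost.

It remains to check (f). Suppose first that $t>s+1$. Flatness says that $g=g'$ and that $\phi T_g\le\phi'T_g$ is flat. The formula becomes $\omega_t(\phi T_g,\phi'T_g)$, and at level $t-1$ it becomes $\omega_{t-1}(\rho_{t-1}\phi T_g,\rho_{t-1}\phi'T_g)$. Both requirements follow by induction on cost.

Now let $t=s+1$. Flatness says that $\mu g$ and $\mu g'$ have the same colour. By Lemma 2.4,
$$\mu g=gU\le gT_{g'}\le\mu g',$$
so $U,T_{g'}\in D_g$. Hence $\phi U\le\phi T_{g'}\le\phi'T_{g'}$ and $\phi U\le\phi T_g$. The two pairs in (f) project to $(\mu g,\mu g')$ and $(\mu g,\mu g)$. So they are flat, and the formula reduces to $\omega_s(\mu g,\mu g')$ as required.

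For a flat chain $(g,\phi)\le(g',\phi')\le(g'',\phi'')$, put $y=\phi(T_g\cup T_{g'}\cup T_{g''})$. The same argument shows that $y$ forms a flat pair below each ball that occurs in the three instances of (f). By induction, their values are the differences of the three elements
$$\omega_t(y,\phi T_g),\qquad\omega_t(y,\phi'T_{g'}),\qquad\omega_t(y,\phi''T_{g''}).$$
They are therefore additive. ∎

**Definition 5.4.** On the inverse limit $C_\infty\supset P_\infty$, put
$$\kappa x=\sup_t\kappa x_t,\qquad d(x,x')=\inf\{4^{-t}\mid x_t\le x'_t\}.$$
Let $Y=Y(\nu)$ consist of $\bot$, $\top$ and the balls $(x,r)$ with real radius $\kappa x\le r<1$. The order and the monotone maps $\rho_t:Y\to Y_t$ are defined as before.

Let $\delta_\epsilon$ fix $\bot$ and $\top$ and add $\epsilon$ to radii, giving $\bot$ if the result is at least $1$. Let $q(y,y')$ be the least $\epsilon\ge0$ with $\delta_\epsilon y\le y'$, except that $q(\top,y')=1$ for $y'\ne\top$.

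The maps $\delta_\epsilon$ form a semigroup of monotone maps, which gives the triangle inequality. The compact set $\{(x,r)\mid\kappa x\le r\le1\}$ maps $\bar q$-continuously onto $Y\setminus\{\top\}$, with radius $1$ going to $\bot$. So $q$ is a gauge. For $0<\epsilon<1$, the map $\delta_\epsilon$ is an $\epsilon$-erosion, so $Y$ is an FS-domain.

**Proposition 5.5.** *$Y$ has a selector on $\mathcal R_s$ with error $2\cdot4^{-s}$.*

*Proof.* Put $u=4^{-s}$. Given a monotone $f:\mathcal R_s\to Y$, let $g=\rho_sf$. If $\mu g$ is $\bot$ or $\top$, let $\mathsf mf$ be the same. Otherwise $\mu g$ has a radius $r$. Put $\mathsf mf=\bot$ if $r+u=1$, and otherwise
$$\mathsf mf=(x,r+u),\qquad\text{where }x_t=(g,\rho_tf|_{D_g})\text{ for }t>s.$$
Thus $x_s$ is the centre of $\mu g$.

The cases involving $\bot$ or $\top$ are immediate from Lemma 2.4, so we consider balls. Let $f\le f'$, so that $d(x_s,x'_s)\le r-r'$. If $r=r'$ then $x_t\le x'_t$ for all $t$. If $r>r'$ then $d(x,x')\le\max(d(x_s,x'_s),u)\le r-r'$. So $\mathsf m$ is monotone.

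If $f\{i\}=(x',r')$, then $\mu g\le g\{i\}$ gives $d(x,x')\le r-r'+2u$. Hence $q(\mathsf mf,f\{i\})\le u$.

Finally, $fT_g$ has radius at least $r$, and its centre agrees with $x$ at level $s$. Hence $q(fT_g,\mathsf mf)\le2u$. ∎

**Proposition 5.6.** *For $J\ge1$, there is no monotone $\psi:P_J\to Y$ such that each $\psi p$ is a ball $(x,r)$ with $x_1=p_1$.*

*Proof.* Suppose otherwise. We first work down the tower, starting from $\psi_J=\rho_J\psi$.

Given a monotone $\psi_t:P_t\to Y_t$, label each $p$ by $\rho_{t-1}\psi_tp$ and the colour of $\psi_tp$. There are at most $b_t$ labels. So some copy $e_t:F_t\to P_t$ has a constant label on each fibre. For $t\ge2$, define $\psi_{t-1}$ by
$$\psi_{t-1}\pi e_t=\rho_{t-1}\psi_te_t.$$
Every comparable pair of $P_{t-1}$ lifts to $F_t$, so $\psi_{t-1}$ is everywhere defined and monotone. All values of these maps are balls, and $\psi_1p$ has centre $p$.

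Now we work upwards, finding monotone maps $j_t:R\to P_t$ such that

(a) $\psi_tj_t$ has constant colour; and

(b) both $j_t^*\omega_t$ and $(\psi_tj_t)^*\omega_t$ are essential.

By (a), comparable pairs go to flat ones, so the second cocycle is defined. We start with $j_1=e_1$.

Given $j_t$ with $t<J$, let $e:K\to P_{t+1}$ be the restriction of $e_{t+1}$ to the summand indexed by $j_t$. Then $\rho_t\psi_{t+1}e=\psi_tj_t\lambda$ has constant colour. So $(\psi_{t+1}e)^*\omega_{t+1}$ is a cocycle on $K$ that reduces to $\lambda^*(\psi_tj_t)^*\omega_t$. Likewise $e^*\omega_{t+1}$ reduces to $\lambda^*j_t^*\omega_t$.

Let $j_{t+1}$ be the restriction of $e$ to $R_1$. It satisfies (b) by Lemma 4.3(c), and (a) because $R_1$ lies in one fibre.

Finally, $\rho_J\psi j_J$ has constant colour. So $(\rho_{J+1}\psi j_J)^*\omega_{J+1}$ is a cocycle on $R$ that reduces to an essential one. This contradicts Lemma 4.3(a). ∎

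## 6. Incompatible objects

The next lemma adapts to sober spaces the argument that core-compact function spaces force meet-continuity [JJK+15, JJL17].

**Lemma 6.1.** *Let $Z$ be a pointed sober space. Suppose that its continuous endomaps carry a locally compact sober topology with the pointwise specialisation order, for which evaluation at each point is continuous. If $z_1\le z_2\le\cdots$ has join $z_\infty\ge z$, and $V\ni z$ is open, then $V\cap{\downarrow}z\cap{\downarrow}z_n\ne\emptyset$ for some $n$.*

*Proof.* Suppose not. Let $j(x)$ be least with $x\le z_{j(x)}$, or $\infty$ if there is no such index. For monotone unbounded $\alpha:\mathbb N\to\mathbb N$, extended by $\alpha\infty=\infty$, put
$$r_\alpha x=\begin{cases}\bot&x\in{\downarrow}z\setminus V,\\ z&x\in{\downarrow}z\cap V,\\ z_{\alpha j(x)}&x\notin{\downarrow}z.\end{cases}$$

To see that $r_\alpha$ is continuous, it suffices to consider an open $U$ containing $z_\infty$ but not $\bot$. There is $i\ge0$ such that $z_{\alpha j}\in U$ iff $j>i$. Read ${\downarrow}z_0$ as empty. Then $r_\alpha^{-1}U$ is the complement of ${\downarrow}z\cup{\downarrow}z_i$, together with $V\setminus{\downarrow}z_i$ if $z\in U$. This is open.

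Take a compact neighbourhood $Q$ of $r_{\mathrm{id}}$ inside $\{g\mid gz\in V\}$. For fixed $n$, the open sets
$$\{g\mid gz\not\le z\text{ or }gz_k\not\le z_n\}$$
increase with $k$. They cover $Q$, since otherwise some $gz\in V$ would be below both $z$ and $z_n$. So one of them, with index $k_n$, contains $Q$. We may take $(k_n)$ strictly increasing.

Let $\alpha_m(j)=\max\big(\min(j,m),\ \min\{n\mid j\le k_n\}\big)$. The maps $r_{\alpha_m}$ increase to $r_{\mathrm{id}}$, so by sobriety one of them lies in $Q$. But $r_{\alpha_m}z=z$ and $r_{\alpha_m}z_{k_m}\le z_m$, contrary to the choice of $k_m$. ∎

**Theorem 6.2.** *Let $Y=Y(\nu)$. Suppose that, for infinitely many $k\in A$, there is $J$ with*
$$4^{-J}N_k\le\tfrac14\quad\text{and}\quad|P_J|\le n_k.\tag{2}$$
*Then no closed category contains both $X_A$ and $Y$.*

*Proof.* Suppose that one does. The points of its exponentials are the continuous maps. Evaluation is continuous, so their topologies refine the compact–open ones.

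Their specialisation orders are pointwise. For if $f\le g$, the family indexed by $Y$ that is $g$ at the open point $\top$ and $f$ elsewhere is jointly continuous, so its transpose is monotone. Hence Lemma 6.1 applies to every pointed object.

Let $E$ be the exponential of maps $X_A\to Y$, and $Z$ that of maps $E\to Y$. For each $a\in P_1=C_1$, choose $x^a\in P_\infty$ over $a$ and define

(a) the ball $y_a=(x^a,0)$;

(b) the open set $U_a=\{\top\}\cup\{(x,r)\mid x_1\ge a\}$;

(c) $f^a\in E$, equal to $(x^a,\frac34)$ where $\tau<1$ and to $\bot$ elsewhere; and

(d) $G_{a,n}\in Z$, where $G_{a,n}f=y_a$ if $fx\le y_a$ for some $x$ with $\tau x\le1/n$, and $G_{a,n}f=\top$ otherwise.

The set $U_a$ is open because $d(x,x')<1$ implies $x_1\le x'_1$. The map $G_{a,n}$ is continuous because $\{\tau\le1/n\}$ is compact.

Let $H\in Z$ be evaluation at $\top$. The sequence $G_{a,n}$ increases with $n$. Its join is above $H$, since the sets $\{\tau\le1/n\}$ form a neighbourhood base at $\top$. Moreover, $H$ belongs to the open set
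$$V=\{u\in Z\mid uf^a\in U_a\text{ for all }a\}.$$
Applying Lemma 6.1 successively for the finitely many $a$, we find $n$ and $u\in V$ with $u\le G_{a,n}$ for all $a$.

Choose $k\in A$ with $k\ge n$, and $J$, satisfying (2). Regard $P_J$ as a subset of $\{1,\dots,n_k\}$. For each nonempty $T\subset P_J$, choose $i\in T$ and a monotone section $s_T:{\downarrow}i\to P_\infty$, by Remark 4.5. For $p\in P_J$ and $x\in X_A$, write $T=S_kx\cap{\uparrow}p$ and put
$$f_px=\begin{cases}\bot&\tau x=1,\\ \top&\tau x<1,\ T=\emptyset,\\ \big(s_Tp,\ \frac14+4^{-J}|T|\big)&\text{otherwise.}\end{cases}$$
If $\tau x<1$ then $|T|<N_k$, so these radii lie in $[\frac14,\frac12]$.

Increasing $p$ or $x$ shrinks $T$. If $T$ is unchanged, we use the same monotone section. If it shrinks strictly and remains nonempty, the radius falls by at least $4^{-J}$. This suffices for an increase in $Y$, because the centres are ordered at level $J$. So $f_px$ is monotone in both variables. On the open set $\{\tau<1\}$ it depends only on $S_kx$, so $f_p\in E$.

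Let $a=p_1$. Two centres over $a$ are at distance at most $\frac14$. Hence $f^a\le f_p$ and $f_p(x^{k,p})\le y_a$. It follows that $uf_p\in U_a$ and $uf_p\le y_a$. So $uf_p$ is a ball whose centre lies over $a$. The monotone map $p\mapsto uf_p$ contradicts Proposition 5.6. ∎

## 7. Maximal cartesian closed categories

It remains to choose a scale that serves all of the domains simultaneously. The use of widely separated scales to obtain independence is familiar from the theory of slaloms [GS93].

**Notation 7.1.** Fix the choices in Sections 4 and 5 so that $\nu_1,\dots,\nu_{s-1}$ determine $P_s$ and $Y_s$. We define the scale together with finite sequences $\nu^{k,b}$ of length at least $k$, for $b\subset\{1,\dots,k\}$. Start from the empty sequence. At stage $k$, with $b$ ranging over the subsets of $\{1,\dots,k-1\}$:

(a) Choose $M_k$ as in Notation 3.1, with $M_k\ge N(Y_s)$ for the last poset $Y_s$ determined by each $\nu^{k-1,b}$. This fixes $N_k$.

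(b) Choose $J$ with $4^{-J}N_k\le\frac14$ and $J-1$ greater than all the current lengths. Obtain $\nu^{k,b\cup\{k\}}$ by padding $\nu^{k-1,b}$ with 1s to length $J-1$.

(c) Choose $n_k\ge N_k$ at least as large as all the resulting $|P_J|$. This fixes $m_k$.

(d) Obtain $\nu^{k,b}$ by appending $m_k$ to $\nu^{k-1,b}$.

For $B\subset\mathbb N$, let $Y_B=Y(\nu)$, where $\nu$ is the union of the sequences $\nu^{k,B\cap\{1,\dots,k\}}$.

If $k\in B$, then (2) holds for $Y_B$. If $k\notin B$, then $\nu_s=m_k$ and $N(Y_s)\le M_k$ for some $s\ge k$. In that case Proposition 5.5 gives a selector for $Y_B$ on $\mathcal S_k$ with error $2^{-k}$.

**Theorem 7.2.** *For families $\mathcal A,\mathcal B$ of subsets of $\mathbb N$, the following are equivalent:*

*(a) $A\cap B$ is finite for all $A\in\mathcal A$ and $B\in\mathcal B$;*

*(b) some closed category contains all $X_A$ for $A\in\mathcal A$ and all $Y_B$ for $B\in\mathcal B$;*

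*(c) some closed category of pointed countably based stably compact dcpos contains these objects and all RB-domains, and its function spaces carry the compact–open topology, which agrees with the Scott topology.*

*Proof.* Plainly (c) implies (b), and (b) implies (a) by Theorem 6.2.

Assume (a). Let $\mathcal W$ consist of the finite products of spaces $X_A^Z$ with $A\in\mathcal A$ and $Z$ tame. Let $\mathcal D$ consist of the FS-domains $D$ for which $D^W$ is an FS-domain for every $W\in\mathcal W$.

Each $W\in\mathcal W$ is an $A$-lattice for some finite union $A$ of members of $\mathcal A$. This union meets each $B\in\mathcal B$ in a finite set. By Lemma 3.2 and Theorem 3.7, $\mathcal D$ contains every such $Y_B$ and every RB-domain.

Consider the spaces homeomorphic to $D\times W$ with $D\in\mathcal D$ and $W\in\mathcal W$. They include all the required objects and are closed under finite products. They are pointed, and tame by Lemma 3.5, so they carry the Scott topology by Lemma 1.3. Finally,
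$$(D\times W)^{D'\times W'}\cong(D^{W'})^{D'}\times W^{D'\times W'}.$$
The second factor is in $\mathcal W$, since products of tame spaces are tame. The first is an FS-domain, as is its power $(D^{W'\times W''})^{D'}$ by any $W''\in\mathcal W$. So it is in $\mathcal D$. ∎

**Corollary 7.3.** *There are $2^{\mathfrak c}$ categories as in Theorem 7.2(c), no two of which lie in a common closed category. Consequently, each of the following has exactly $2^{\mathfrak c}$ maximal subclasses closed under finite products and function spaces:*

*(a) pointed countably based locally compact sober spaces, with compact–open function spaces;*

*(b) pointed countably based stably compact spaces, likewise; and*

*(c) the dcpos whose Scott topologies lie in either of these classes, with Scott function spaces.*

*Proof.* Take a family of $\mathfrak c$ infinite subsets of $\mathbb N$ with pairwise finite intersections. Each of its $2^{\mathfrak c}$ divisions into two parts $(\mathcal A,\mathcal B)$ satisfies Theorem 7.2(a). For two different divisions, there is an infinite $A$ such that one category contains $X_A$ and the other $Y_A$.

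By Zorn's lemma, each category extends to a maximal one in each listed class, and these extensions are distinct. In (c), the subclasses concerned are closed categories in our sense, because the Scott topology of a product of locally compact dcpos is the product topology [GHK+03, Theorem II-4.13].

For the upper bound, a countably based locally compact sober space is determined by the way-below relation on a countable basis of its frame. So there are at most $\mathfrak c$ such spaces up to homeomorphism. ∎

**Remark 7.4.** For infinite $B$, the FS-domain $Y_B$ is not an RB-domain, since it is incompatible with $X_B$. The distinction between these classes was first proved by Chen, Kou and Lyu, using Lawson's disc domain; see [LL26, §1.3] and [Abb26]. Its effects on individual function spaces are studied in [LL26, HLZZ26]. Theorem 7.2 shows that the FS-domains beyond RB differ from each other in which non-continuous exponents they admit.

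**Remark 7.5.** We have counted the maximal categories, but not described each of them. Nor have we carried out the construction within the calculus of [Tay06]. The parameters of $X_{\mathbb N}$ and $Y_{\mathbb N}$ can be found by finite search, so this pair is a natural candidate for an effective version. That would also require computable bases for all of their function spaces.
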